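\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newenvironment{prf}[1][]{\begin{trivlist}\item[]{\bf Proof#1. }}{\hfill $\blacksquare$ \end{trivlist}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\br}{\mathcal{R}}
\newcommand{\bc}{\mathcal{C}}
\newcommand{\bu}{\mathcal{U}}
\newcommand{\bs}{\mathcal{S}}
\newcommand{\bz}{\mathcal{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\spt}{\mathrm{spt}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{$G_2$-structures in which every 3-manifold is associative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}
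Let $\phi$ be a closed $G_2$-structure on a 7-manifold, with an associative 3-sphere. Examples are the Bryant--Salamon metric and many compact manifolds with holonomy $G_2$. We prove that $\phi$ lies in the $C^0$-closure of a $C^0$-open set of closed $G_2$-structures, each of which has associative submanifolds of all the diffeomorphism types of closed oriented 3-manifolds at once. For a generic structure in this set they are embedded and rigid. Hence a $C^0$-generic closed $G_2$-structure has either no associative sphere, or every 3-manifold as an associative. In the coclosed case, and in particular among tamed structures near a metric with holonomy $G_2$, we construct single smooth structures in which every closed oriented 3-manifold is a rigid immersed associative. The proofs rest on an analogue of Smale's horseshoe for the associative equation.

\section{Introduction}
A $G_2$-\textit{structure} on a 7-manifold $M$ is a 3-form $\phi$ which at each point is linearly equivalent to
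$$\phi_0=dx_{123}+dx_{145}+dx_{167}+dx_{246}-dx_{257}-dx_{347}-dx_{356}.$$
It determines a metric, an orientation, a vector product $\times$ and a 4-form $\Theta(\phi)={*}\phi$. The structure is \textit{closed} if $d\phi=0$, \textit{coclosed} if $d\Theta(\phi)=0$, and \textit{torsion-free} if both hold. An immersed oriented 3-manifold is \textit{associative} if $\phi$ restricts to its volume form. Its deformations are governed by an operator $D$ of Dirac type \cite{McL}, and a closed associative is \textit{rigid} if $D$ is invertible. Throughout, a ``closed 3-manifold'' is connected and oriented.

\subsection{Genericity}
\textbf{Closed $G_2$-structures.}
D. Gayet proved in \cite{Ga} that after a generic closed perturbation of $\phi$, only finitely many associatives remain near a given one. Transversality results of this kind are the first step in the proposals of D. Joyce \cite{Jo2} and of A. Doan and T. Walpuski \cite{DoWa} for counting associatives, where each associative carries a weight depending on its topology. They do not say what the generic moduli spaces contain.

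Few topological types have been found in compact manifolds with holonomy $G_2$. They include $T^3$ \cite{Jo1}, $S^1\times S^2$ \cite{CHNP}, and $S^3$, $\R P^3$, $\R P^3\#\R P^3$ \cite{Be}. Infinitely many types occur in the nearly parallel Berger space \cite{BaMa}. C. Robles and S. Salur \cite{RoSa} realize every closed 3-manifold, but in an incomplete torsion-free neighbourhood which depends on it. We show that one structure can realize all of them, and that this is a stable phenomenon.

\begin{definition}
A $G_2$-structure is \emph{universal} if every closed 3-manifold has an associative immersion for it. We denote by $\bc(M)$ the set of smooth closed $G_2$-structures on $M$, and use on it the topologies of $C^0$ and $C^\infty$ convergence on compact sets.
\end{definition}

\begin{thm}\label{main}
Let $\phi\in\bc(M)$ and let $Y_0$ be a closed immersed $\phi$-associative. There is a $C^0$-open set $\bu\subset\bc(M)$ with the following properties.
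\begin{enumerate}
\item It contains forms $\phi+d\eta$ arbitrarily $C^0$-close to $\phi$, with $\eta$ supported arbitrarily near $Y_0$.
\item For every $\psi\in\bu$ and every closed 3-manifold $Y$, there is $d\geq1$ such that the connected sum $Y\#\,dY_0$ has a $\psi$-associative immersion.
\item For $\psi$ in a $C^\infty$-residual subset of $\bu$, all these associatives can be taken embedded and rigid.
\end{enumerate}
In particular, if $Y_0$ is a 3-sphere, every element of $\bu$ is universal.
\end{thm}

Take the union of these sets $\bu$ over all $\phi$ with an associative sphere, and add the complement of its closure. This gives an alternative valid on any 7-manifold.

\begin{cor}\label{dicho}
There is a $C^0$-open and $C^0$-dense subset of $\bc(M)$, each element of which either has no immersed associative 3-sphere or is universal.
\end{cor}

\noindent
\textbf{Coclosed $G_2$-structures.}
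The counting proposals \cite{Jo2,DoWa} use \textit{tamed} structures, that is, coclosed structures for which some closed 3-form is positive on all associative planes. A torsion-free $\phi$ tames every coclosed structure $C^0$-close to it.

\begin{thm}\label{coclosed}
Let $\phi$ be a coclosed $G_2$-structure and $Y_0$ a closed immersed $\phi$-associative. There are smooth coclosed structures $\psi$, arbitrarily $C^0$-close to $\phi$ and with $\Theta(\psi)-\Theta(\phi)$ exact and compactly supported, such that for every closed 3-manifold $Y$, some $Y\#\,dY_0$ is a rigid immersed $\psi$-associative. In particular, a torsion-free structure with an associative 3-sphere is a $C^0$-limit of universal tamed structures.
\end{thm}
We do not claim that these $\psi$ fill an open set, and we do not know whether a torsion-free structure can be universal, see Remark \ref{psc}.

\subsection{Metric conditions}
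For a minimal submanifold with normal bundle $\nu$, J. Simons \cite{Si} wrote the Jacobi operator as $\nabla^{\perp*}\nabla^\perp+\br_\nu$. Here $\br_\nu=\br-\mathcal A$ has order zero, and is the difference of a partial Ricci operator and of a square of the second fundamental form. Pointwise positivity of $\br_\nu$ is the \textit{strong stability} of \cite{TsWa}. It gives vanishing theorems \cite{Ga} and local uniqueness theorems \cite{TsWa,LoSc}. It also passes to all coverings, which makes it suited to submanifolds of unbounded size. We shall see that it can always be arranged by a $C^0$-small exact perturbation of a closed structure. The openness in Theorem \ref{main} then comes from the following result.

\begin{thm}\label{persist}
Let $(Y_j)$ be a family of closed associatives for closed $G_2$-structures $\phi_j$, with uniformly bounded geometry and with $\br_\nu\geq c>0$. For every small $\delta>0$ there is $\eps>0$, independent of $j$, with the following property. If $\psi$ is closed and $|\psi-\phi_j|<\eps$, then $Y_j$ is isotopic within its $\delta$-neighbourhood to a $\psi$-associative submanifold. For a single associative, rigidity can replace the bound on $\br_\nu$.
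\end{thm}

Here is the plan of the construction. By a theorem of Hilden, Lozano, Montesinos and Whitten \cite{HLMW}, every closed 3-manifold is a branched covering of $S^3$ over the Borromean rings. We deduce that every closed 3-manifold is assembled from coverings of finitely many blocks with toric boundary. Each block maps to $Y_0$, and this map can be turned into an almost associative immersion. We then perturb $\phi$ once and for all, so that the blocks become associatives whose ends spiral onto finitely many closed associatives. Any assembly of their coverings, with long necks, is close to a true associative.

The closed associatives and the blocks play the parts of the periodic and homoclinic orbits in Smale's horseshoe \cite{Sm}; see \cite{CiSe} for a shadowing lemma proved with holomorphic curves. Two associatives with cylindrical ends were glued by G. Bera in \cite{Be}. In the coclosed case there is no spectral gap, and we avoid resonances by excluding values of a parameter, as is done for instance in \cite{MaMo}.

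\section{Closed associative submanifolds}
\subsection{The operator $D$ and Simons' operator}
Let $f:Y\to M$ be an immersion with normal bundle $\pi:\nu\to Y$. The exponential map is a local diffeomorphism on a neighbourhood of the zero section, which we call the \textit{tube} of $Y$. We pull everything back to the tube, where $Y$ is embedded, and denote by $u$ the fibre variable. The value of a form \textit{along} $Y$ is its value on $TM_{|Y}$, and its \textit{restriction} to $Y$ is its pull-back.

For a unit simple 3-vector $P$, define $\chi(P)$ by $\langle\chi(P),n\rangle=\Theta(\phi)(n,P)$. By \cite{HaLa},
\begin{equation}\label{assoc}
\phi(P)^2+|\chi(P)|^2=1.
\end{equation}
For a section $v$ of $\nu$ with graph $\Gamma_v$, and a 4-form $\Theta$ on the tube, define $F(v,\Theta)\in\Gamma(Y,\nu)$ by
$$\langle F(v,\Theta),n\rangle=\Theta(n,d\Gamma_ve_1,d\Gamma_ve_2,d\Gamma_ve_3),$$
where $n$ is vertical and $(e_i)$ is an oriented orthonormal frame of $TY$. Suppose that $Y$ is associative. A $C^1$-small graph is then associative exactly when $F(v,\Theta(\phi))=0$. The derivative at $v=0$ is the operator $D$, equal to $\pm\sum e_i\times\nabla^\perp_{e_i}$ plus a term of order zero \cite{McL,Ga}. It has index zero when $Y$ is closed, and $D$ and $D^*$ have the unique continuation property \cite{BoWo}.

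If $d\Theta=0$, then $F(\cdot,\Theta)$ is, up to sign, the $L^2$-gradient of the integral of $\Theta$ over the chain swept out between $Y$ and $\Gamma_v$. Its derivative at \textit{any} $v$ is then a symmetric operator.

\begin{lemma}\label{bochner}
If $d\phi=0$ and $Y$ is associative, then $D^*D=\nabla^{\perp*}\nabla^\perp+\br_\nu$.
\end{lemma}
\begin{prf}
The integral of $\phi$ is constant under compactly supported variations. By (\ref{assoc}), the difference between the volume and this integral is $\int|\chi|^2/(1+\phi(P))$. So the second variation of the volume in the direction $v$ is $\|Dv\|_{L^2}^2$. Two symmetric operators with the same quadratic form are equal.
\end{prf}

\subsection{Varying the $G_2$-structure}
Let $H$ be the radial homotopy operator of the tube. For every form $\alpha$,
\begin{equation}\label{homotopy}
\alpha=dH\alpha+Hd\alpha+\pi^*(\alpha_{|Y}),\qquad |H\alpha|\leq C|u|\sup|\alpha|.
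\end{equation}
Let $\alpha$ be given only along $Y$, with zero restriction. Extend it by parallel transport along the fibres, and put $\bar\alpha=dH\alpha$. This form is exact, and equals $\alpha$ along $Y$.

An immersion is $\eps$-\textit{associative} if its tangent planes are within $\eps$ of associative planes. For an associative $Y$, let $\mathfrak g$ be the bundle of skew endomorphisms of $\nu$ which commute with all the $e_i\times$. It has rank 3, and we normalize its metric so that unit elements satisfy $I^2=-1$. Extended by zero on $TY$, its elements lie in the Lie algebra of $G_2$. Since $w_2(\mathfrak g)=w_2(\nu)=0$ and $\dim Y=3$, this bundle is trivial.

\begin{lemma}\label{pert}
\begin{enumerate}
\item[(a)] Let $Y$ be $\eps$-associative, with $\eps$ less than a universal constant. There is a 3-form $\alpha$ along $Y$, with zero restriction and $|\alpha|\leq C\eps$, such that $Y$ is associative for $\phi+\bar\alpha$. It is a smooth pointwise function of $\phi$ and of the tangent plane, and vanishes where this plane is associative. The same holds with a 4-form added to $\Theta(\phi)$.
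\end{enumerate}
Now let $Y$ be associative.
\begin{enumerate}
\item[(b)] Every compactly supported section $s$ of $\nu$ is the derivative of $F(0,\cdot)$ along a variation $d\zeta$ of $\phi$, with $\zeta$ supported arbitrarily near $\spt s$. The same holds for variations of $\Theta(\phi)$.
\item[(c)] For every section $J$ of $\mathfrak g$ there is an exact 3-form $\sigma_J$, vanishing along $Y$ and outside $\pi^{-1}(\spt J)$, such that the operator of $Y$ for $\phi+\sigma_J$ is $D+J$. If $d\phi=0$ and $J=hI$, with $I$ a unit section and $h\geq0$, the new Simons operator is at least
\begin{equation}\label{damp}
\br_\nu+h^2-|dh|-|E|h,
\end{equation}
where $E=D^*I-ID$ has order zero.
\item[(d)] The 4-form $\sigma=d(\frac12|u|^2\pi^*\vol_Y)$ vanishes along $Y$, and the operator of $Y$ for $\Theta(\phi)+\mu\sigma$ is $D+\mu$.
\end{enumerate}
All these constructions are local on $Y$.
\end{lemma}
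\begin{prf}
(a) Let $\rho$ be the minimal rotation taking the tangent plane $P$ to the nearest associative plane. Take $\alpha=\phi(P)\rho^*\phi-\phi$, or $\alpha=\rho^*\Theta(\phi)-\Theta(\phi)$.

(b) This is the surjectivity lemma of \cite{Ga}. Write $\Theta=\Theta(\phi)$. By \cite[Proposition 10.3.5]{Jo1}, the derivative of $\phi\mapsto\Theta(\phi)$ sends $w\lrcorner\Theta$ to $\pm w^\flat\wedge\phi$. For $w$ normal, $F(0,w^\flat\wedge\phi)=w$. Both $s\lrcorner\Theta$ and $s^\flat\wedge\phi$ restrict to zero on $Y$, so they have exact extensions as above, whose primitives we cut off in $|u|$.

(c) Consider the vertical vector field $w=Ju$. It vanishes on $Y$, and its linearization lies in the Lie algebra of $G_2$. Hence $d(w\lrcorner\Theta)=\mathcal L_w\Theta-w\lrcorner d\Theta$ vanishes along $Y$. By (\ref{homotopy}), $dH(w\lrcorner\Theta)=w\lrcorner\Theta+O(|u|^2)$. By the formulas in (b), adding this form to $\phi$ adds $\pm Jv+O(|v|^2)$ to $F$, and we choose the sign. Next, $I$ commutes with the common symbol of $D$ and $D^*$, so $E$ has order zero and
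$$(D+hI)^*(D+hI)=D^*D+h^2+hE\pm(\nabla h\times)I.$$
A decomposition $\nabla^*\nabla+Q$, with $\nabla$ a metric connection and $Q$ of order zero, is unique. So (\ref{damp}) follows from Lemma \ref{bochner}.

(d) We have $\sigma=\langle u,du\rangle\wedge\pi^*\vol_Y$, so $F(v,\sigma)=v+O(|v|\,|\nabla v|)$.
\end{prf}

These forms live on the tube. To push them to $M$, say that $f$ \textit{isolates} a compact set $K\subset Y$ if there is an open set $O\subset M$ such that $f^{-1}(O)$ contains $K$ and is embedded by $f$ as a closed submanifold of $O$.

\begin{lemma}\label{transplant}
Suppose that $f$ isolates $K$. Let $\alpha$ be a closed form on the tube, with zero restriction to $Y$, which vanishes outside $\pi^{-1}(K)$. For every $\gamma>0$ there is a form $\eta$, compactly supported in $O$, such that $d\eta=\alpha$ on a thinner tube and $|d\eta|\leq C\sup_Y|\alpha|+\gamma$. The constant $C$ is universal.
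\end{lemma}
\begin{prf}
By (\ref{homotopy}), $\alpha=dH\alpha$. Take $\eta=\kappa(|u|/r)H\alpha$, where $\kappa$ is a cut-off function and $r$ is small.
\end{prf}
In particular $\sigma_J$ and $\sigma$ cost arbitrarily little in $C^0$ norm, however large $J$ is.

We shall also meet manifolds with periodic ends. Let $t$ be a function counting the periods, and let $H^k_\beta$ be the space with norm $\|e^{\beta t}v\|_{H^k}$. We use the following case of a theorem of C. Taubes \cite[Section 3]{Ta}. \textit{If an elliptic operator is periodic on the ends, and is invertible on the closed quotient of each end, then it is Fredholm on these spaces for all $\beta$ outside a discrete set.} The next lemma is proved in the appendix.

\begin{lemma}\label{eval}
Let $Y$ be a connected associative, closed or with asymptotically periodic ends, such that $D:H^k_\beta\to H^{k-1}_\beta$ is Fredholm, $k\geq 3$. Let $\zeta\mapsto\dot F(\zeta)$ be a bounded linear map from a Banach space to $H^{k-1}_\beta$. Suppose that the closure of its image contains all smooth sections supported in some non-empty open set $U$. Then for $x\neq y$ in $Y$, the map
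$(v,\zeta)\mapsto(Dv+\dot F(\zeta),\,v(x),\,v(y))$
is onto.
\end{lemma}

\subsection{A persistence theorem}
In Theorem \ref{persist}, \textit{uniformly bounded geometry} means that the tubes have a common radius $r_0$, and that each point of $Y_j$ has a chart of uniform size in which $Y_j$ is a coordinate plane, $\phi_j$ equals $\phi_0$ at the centre, and $\phi_j$ has uniformly bounded derivatives of each order. The inequality $|\psi-\phi_j|<\eps$ is required on this tube.

\begin{prf}[ of Theorem \ref{persist}]
Drop the index $j$, and let $N_\delta$ be the closed tube of radius $\delta$. Consider an integral cycle $T$ in $N_\delta$, homologous there to $Y$, and calibrated by a smooth closed $\psi$ with $|\psi-\phi|<\eps$. We claim that for $\delta$ small, and then $\eps$ small, \textit{$T$ is a smooth submanifold of multiplicity one contained in $N_{\delta/2}$, and $T=Y$ if $\psi=\phi$.}

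\textit{Step 1: mass bound.} By (\ref{homotopy}), $\phi=\pi^*\vol_Y+dH\phi$ with $|H\phi|\leq C\delta$ on $N_\delta$. Let $h\geq0$ be a Lipschitz function on $Y$, pulled back by $\pi$. Since $\pi_\#T=Y$, Stokes' formula gives
\begin{equation}\label{mass}
(1-C\eps)\int h\,d\|T\|\leq T(h\phi)\leq\int_Yh+C\delta\int|dh|\,d\|T\|.
\end{equation}
Take first $h=e^{-k\,\mathrm{dist}(y,\cdot)}$, with $k$ larger than the rate of volume growth of $Y$. For small $\delta$ the last term is absorbed. So the mass of $T$ over any unit ball of $Y$ is uniformly bounded. Now take for $h$ a cut-off function. Given $\eta>0$ and a small radius $r_1$, we obtain for $\delta$ and $\eps$ small enough
\begin{equation}\label{ratio}
\|T\|(B_{r_1}(x))\leq(1+\eta)\,\omega\, r_1^3\qquad\text{for all }x\in\spt T.
\end{equation}
Here $\omega=4\pi/3$, and we use Euclidean balls and masses in a chart centred at $x$ with $\phi(x)=\phi_0$.

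\textit{Step 2: regularity.} By Allard's theorem \cite{Al,Sim}, we can fix $\eta>0$ so that a minimizing current for a smooth metric is smooth, with multiplicity one, near any point of density less than $1+2\eta$. The same theorem gives $\theta\in(0,1)$ with the following property. If $S$ has no boundary in the unit ball of $\R^7$, is calibrated by $\phi_0$, and satisfies $0\in\spt S$ and $\|S\|(B_1)\leq(1+\eta)\omega$, then $\|S\|(\bar B_\theta)\leq(1+\eta/2)\omega\theta^3$.

There is then $\eps_0>0$ such that the same hypotheses, for a current calibrated by a closed form $\eps_0$-close to $\phi_0$, imply $\|S\|(B_\theta)\leq(1+\eta)\omega\theta^3$. Indeed, take a sequence of counterexamples with forms tending uniformly to $\phi_0$. A subsequence converges to a $\phi_0$-calibrated current. The masses converge locally, because they are integrals of the calibrating forms. The supports converge too, because the isoperimetric inequality gives a uniform lower bound $cr^3$ for the mass in balls centred on the support. This contradicts the choice of $\theta$.

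Choose $r_1$ so small that $\phi$ is $\eps_0/2$-close to $\phi_0$ on the balls in (\ref{ratio}). For small $\eps$, iteration gives (\ref{ratio}) at all the radii $\theta^ir_1$. So the density of $T$ for the metric of $\psi$ is everywhere less than $1+2\eta$, and $T$ is smooth.

\textit{Step 3: confinement.} Suppose first that $T$ is calibrated by $\phi$ in $B_{r_1}(x)$, satisfies (\ref{ratio}), and that $|u|$ is maximal on $\spt T$ at $x$. For $\delta\ll r_1$, Allard's theorem makes $T$ near $x$ the graph of a $C^2$-small section $v$, over a ball of uniform size about $y=\pi(x)$. Interior estimates for $F(v)=0$ bound $v$ in $C^2$ near $y$ by $C|v(y)|$. Apply $D^*$ to this equation. By Lemma \ref{bochner},
$$\nabla^{\perp*}\nabla^\perp v+\br_\nu v=O(|v(y)|^2)\quad\text{at }y.$$
At a maximum of $|v|$ we have $\langle\nabla^{\perp*}\nabla^\perp v,v\rangle\geq0$. Hence $c|v(y)|^2\leq C|v(y)|^3$, and $v(y)=0$ if $\delta<c/C$. This settles the case $\psi=\phi$.

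Now fix $\delta$, and suppose that the claim fails for a sequence with $\eps\to0$. Centre the charts at points where $|u|$ is maximal on $\spt T$. By bounded geometry and the compactness argument of Step 2, a subsequence converges to the situation just treated, with $|v(y)|\geq\delta/2$. This is impossible.

For a single rigid $Y$ we argue globally instead. The limit cycle is a small graph over $Y$, so it is $Y$ by the inverse function theorem. The claim is proved.

\textit{Step 4: continuation.} Consider the closed structures $\psi_s=(1-s)\phi+s\psi$, for $s\in[0,1]$. By the compactness theorem for currents, the claim and Allard's theorem, the pairs $(s,T)$ as above form a compact set for the smooth topology. None of these $T$ meets $\partial N_\delta$. By Lemma \ref{pert}(b) and the Sard--Smale theorem, after a generic small perturbation of the path fixing $\psi_0$, the pairs form a compact 1-manifold with boundary over $s=0$ and $s=1$. Over $s=0$ there is just one point $Y$, and it is rigid. So the arc issued from it ends over $s=1$, and provides an isotopy. Let the perturbation tend to zero and use compactness again.
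\end{prf}

\section{Associative submanifolds with periodic ends}
\subsection{A finite set of blocks}\label{blocks}
We begin with $Y_0=S^3$. Consider the Borromean rings, together with a fourth unknotted circle in a ball disjoint from them. Let $V_1,\dots,V_4$ be disjoint tubular neighbourhoods of these circles, and $X$ the closure of the complement of their union. Let $V_i'$ be the closure of $S^3\setminus V_i$, which is also a solid torus. The torus $T_i=\partial V_i$ has a homology basis $(m,l)$, where $m$ bounds in $V_i$ and $l$ bounds in $V'_i$.

Our \textit{blocks} are compact 3-manifolds with an orientation-preserving branched covering onto $X$, $V_i$ or $V_i'$. Each boundary component covers some $T_i$, and corresponds to a subgroup $\Lambda\subset H_1(T_i)$. We call it \textit{inner} if the block lies over $V_i$, and \textit{outer} otherwise. An inner and an outer component with the same $i$ and $\Lambda$ can be glued, compatibly with the maps to $S^3$. Write each solid torus as $D^2\times S^1$. The list of blocks is as follows.
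\begin{itemize}
\item The manifold $X$ itself.
\item For $a\in\{1,2,4\}$ and $0\leq b<a$, the solid torus $W_i(a,b)\to V_i$ given by $(x,\tau)\mapsto(x^a\tau^b,\tau)$. Its boundary subgroup is $\langle am,l+bm\rangle$, and its meridian is $am$.
\item A second copy $W^*$ of $W_4(1,0)$, called the \textit{marker}.
\item For $a=1,2$, the function $(x^a+x^{-1})/10$ is a branched covering from an annulus $A_a\subset\C^*$ to the unit disc, with boundary degrees $a$ and $1$. Taking products with $S^1$ gives $R_i=A_1\times S^1\to V_i$, $R_i'=A_1\times S^1\to V_i'$ and $S_i=A_2\times S^1\to V_i'$.
\end{itemize}
The last three blocks are diffeomorphic to $T^2\times[0,1]$. Crossing them identifies the homology of their two ends by
\begin{equation}\label{cross}
R_i:(m,l)\mapsto(-m,l),\quad R_i':(m,l)\mapsto(m,-l),\quad S_i:(m,2l)\mapsto(m,-l).
\end{equation}
So the chain $C_i=R_i\cup R_i'\cup R_i\cup R_i'$ is a copy of $T^2\times[0,1]$, with an inner and an outer end, which induces the identity on homology. Gluing its ends gives a 3-torus $Z_i$. We write $C_\Lambda$ and $Z_\Lambda$ for the coverings of $C_i$ and $Z_i$ with cross-section given by $\Lambda$, and put $Z=\bigsqcup Z_i$.

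\begin{prp}\label{topology}
Every closed 3-manifold $Y$ is obtained by gluing finitely many finite coverings of blocks, in such a way that the marker occurs exactly once, with degree one.
\end{prp}
\begin{prf}
By \cite{HLMW}, there is a covering $Y\to S^3$ branched over the Borromean rings, with branching indices in $\{1,2,4\}$. So $Y$ is a Dehn filling of a finite covering of $X$. Each boundary torus has a subgroup $\Lambda=\langle am,kl+jm\rangle$, with $a\in\{1,2,4\}$ and $k\geq1$, and is filled along $am$. Over $T_4$ we have $a=k=1$, and we use the marker for one of these tori.

It remains to fill any such outer torus along $am$ by coverings of blocks. We argue by induction on $k$. If $k$ is odd, choose $b$ with $kb\equiv j$ modulo $a$, and use the $k$-fold covering of $W_i(a,b)$.

If $k$ is even, attach the covering of $R_i$ defined by $\Lambda$. Its free end has subgroup $\langle am,kl-jm\rangle$, which is contained in $\langle m,2l\rangle$. So we can attach next a covering of $S_i$. By (\ref{cross}), the new free end is outer, with subgroup $\langle am,\frac k2l+jm\rangle$, and the curve to be killed is still $\pm am$. We have only added a collar, and $k$ has been halved.
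\end{prf}

Given this decomposition, let $Y_n$ be obtained by inserting a \textit{neck} of $2n$ copies of $C_\Lambda$ at each gluing torus. It is still diffeomorphic to $Y$.

For a general $Y_0$, write $Y_0=S^3\#Y_0$, where the sum is made at an interior point $q$ of $X$ outside all the branch curves. In every manifold above, make a connected sum with $Y_0$ at each preimage of $q$. We keep the same notation. Everything now maps to $Y_0$, and $Y_n$ is diffeomorphic to $Y\#\,dY_0$, where $d$ is the degree of $Y_n\to Y_0$.

The next lemma is proved in the appendix.

\begin{lemma}\label{lift}
Let $Y_0$ be associative in $M$, and $P$ a block or one of the $Z_i$. For every $\eps>0$, the map $P\to Y_0\to M$ becomes an $\eps$-associative immersion after an arbitrarily $C^0$-small modification near its critical circles.
\end{lemma}

\subsection{Making the blocks associative}\label{ends}
For a block $P$, let $\hat P$ be obtained by attaching to each boundary component a half-infinite chain of copies of the corresponding $C_\Lambda$. Its ends are periodic, with closed quotients $Z_\Lambda$.

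\begin{prp}\label{system}
Let $\phi$ be closed and $\eps$ small. There is $\phi_2=\phi+d\eta$, with $|d\eta|\leq C\eps$ and $\eta$ supported arbitrarily near $Y_0$, such that the following holds. There are an embedding of $Z$ and injective immersions of the $\hat P$, with disjoint images, which are $\phi_2$-associative with $\br_\nu\geq1$. Each end of $\hat P$ is eventually a graph over a covering of $Z$, and all the derivatives of this graph are $O(e^{-\beta t})$ for some $\beta>0$.
\end{prp}
\begin{prf}
\textit{Step 1: the closed pieces.} Apply Lemma \ref{lift} to $Z$. As $2\cdot3<7$, a $C^\infty$-small perturbation makes it an embedding. By Lemma \ref{pert}(a), it is associative for a closed structure on its tube. Choose a unit section $I$ of $\mathfrak g$ which is constant in some trivialization. Choose $\lambda$ so large that
\begin{equation}\label{lambda}
\br_\nu+s^2-1-|E|s\geq2\quad\text{on $Z$, for all }s\geq\lambda,
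\end{equation}
and add $\sigma_{\lambda I}$. Lemma \ref{transplant} gives an exact perturbation $\phi_1$ of $\phi$, with $|\phi_1-\phi|\leq C\eps$, for which $Z$ is associative with $\br_\nu\geq2$.

\textit{Step 2: the blocks, in their tubes.} Immerse $P$ by Lemma \ref{lift}. Near $\partial P$, this immersion and the unperturbed immersion of $Z$ both factor through a collar of $T_i$ in $Y_0$. After a small adjustment in this collar, the immersion therefore extends to $\hat P$, with ends which cover the embedded $Z$. It is $C\eps$-associative for $\phi_1$, and associative on the ends. By Lemma \ref{pert}(a), it becomes associative after adding to $\phi_1$ an exact form supported over a compact set.

The section $I$ is defined on the ends. On each boundary torus its orthogonal complement in $\mathfrak g$ is trivial. So in a trivialization of $\mathfrak g$ over $P$, it is a map of degree zero from each boundary torus to $S^2$. Hence $I$ extends to $P$.

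Now add $\sigma_{hI}$, where $h\geq0$ has compact support, satisfies $|dh|\leq1$, and equals a large constant near $P$. Such a function exists because the ends are infinitely long. By (\ref{damp}), $\br_\nu\geq2$ near $P$. On the ends the total term added to the operator is $(\lambda+h)I$, so $\br_\nu\geq2$ there by (\ref{damp}) and (\ref{lambda}). We have obtained a closed structure $\phi_P$ on the tube of $\hat P$. It equals $\phi_1$ outside the preimage of a compact set, and $|\phi_P-\phi_1|\leq C\eps$ along $\hat P$.

\textit{Step 3: general position.} We must separate the sheets while keeping the ends associative. By Lemma \ref{bochner}, $D$ is invertible on each $Z_\Lambda$. Choose $\beta>0$ such that $D$ is Fredholm on $H^{10}_\beta(\hat P)$ for every block $P$. Fix a ball $U$ inside each $P$. Let $\bz$ be a separable Banach space of smooth 2-forms supported over $\bar U$, dense among all such forms. Let $\bs$ be the set of small solutions $(v,\zeta)\in H^{10}_\beta\times\bz$, one for each block, of
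\begin{equation}\label{tails}
F(v,\Theta(\phi_P+d\zeta))=0.
\end{equation}
At a solution, the derivative in $v$ is the operator $D$ of $\Gamma_v$, up to bundle isomorphisms. By Lemmas \ref{pert}(b) and \ref{eval}, $\bs$ is a Banach manifold, and the evaluation of $v$ at one point or at two distinct points is a submersion on it.

Hence the condition that two distinct points of the graphs have the same image in $M$, or that one point is mapped into $Z$, is cut out transversally. It imposes seven equations on six variables. By the Sard--Smale theorem, there are arbitrarily small elements of $\bs$ whose graphs are injectively immersed in $M$, disjoint from each other and from $Z$. Fix one. By elliptic regularity, $v$ is smooth and all its derivatives are $O(e^{-\beta t})$. The ends accumulate only on $Z$. So each graph isolates its compact subsets, by open sets $O$ which avoid $Z$ and the other graphs.

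\textit{Step 4: the structure on $M$.} Near $\Gamma_v$, the closed form $\alpha=\phi_P+d\zeta-\phi_1$ is supported over a compact set. Its restriction to $\Gamma_v$ is $s\,\vol$, where $s$ tends to zero in $C^4$ with $(v,\zeta)$. Let $\pi'$ be the normal projection to $\Gamma_v$ for the metric of $\phi_P+d\zeta$, and replace $\alpha$ by $\alpha-\pi'^*(s\,\vol)$. Along $\Gamma_v$, this only multiplies the coefficient of $dx_{123}$ in an adapted frame by $1-s$. So $\Gamma_v$ is associative for $\phi_1+\alpha$, and $\br_\nu\geq1$ if $(v,\zeta)$ is small enough. Now $\alpha$ restricts to zero. Apply Lemma \ref{transplant} to each block, with disjoint supports, and add the resulting forms to $\phi_1$.
\end{prf}

\subsection{Gluing for closed structures}\label{glue}
\begin{prf}[ of Theorem \ref{main}]
Fix $\phi_2$ as in Proposition \ref{system}, and decompose a closed 3-manifold $Y$ by Proposition \ref{topology}. Each covering of a block $P$ extends to a covering of $\hat P$, which is an immersed $\phi_2$-associative.

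Parametrize each neck of $Y_n$ by $0\leq t\leq2n$. The two adjacent pieces continue along it as graphs over the same covering of $Z$. Near $t=n$ both graphs are $O(e^{-\beta n})$, and we interpolate between them on $n\leq t\leq n+1$. This defines an immersion $Y_n\to M$. It is associative except in the middle of the necks, where the error is $O(e^{-\beta n})$ with all derivatives. Only coverings of finitely many fixed immersions are involved. So all the local bounds are independent of $Y$ and of $n$.

By Lemma \ref{pert}(a), $Y_n$ is associative for a closed structure $\phi_{Y,n}$ on its tube, with $\phi_{Y,n}-\phi_2=O(e^{-\beta n})$ in every $C^k$. For large $n$ this family has uniformly bounded geometry and satisfies $\br_\nu\geq1/2$. Choose a small $\delta$, and let $\eps'$ be given by Theorem \ref{persist}. Fix $n$, independent of $Y$, such that $|\phi_{Y,n}-\phi_2|<\eps'/2$.

Let $\psi$ be any closed structure with $|\psi-\phi_2|<\eps'/2$ on a compact set containing the images of all the tubes. By Theorem \ref{persist}, the $\delta$-tube of $Y_n$ contains a $\psi$-associative $\Sigma$ isotopic to $Y_n$. Its image in $M$ is an associative immersion of $Y\#\,dY_0$. Taking the union of these open sets of $\psi$ as $\eps\to0$ and the supports shrink, we get a set $\bu$ satisfying the first two assertions.

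For the third, fix a small ball $B$ in the marker. Its image is at positive distance from $Z$, from the other pieces, and from the part of its own piece outside a slightly larger ball. The marker occurs only once in $Y_n$, and $\Sigma$ projects onto $Y_n$. So for $\delta$ small and $n$ large, independently of $Y$, the immersion of $\Sigma$ isolates some point over $B$. Call \textit{simple} an immersion which isolates a point.

For a simple associative, Lemma \ref{pert}(b) provides exact variations of $\psi$ on $M$ to which Lemma \ref{eval} applies. Hence the pairs formed by a closed structure and a simple closed associative form a manifold, on which the two-point evaluation is transverse to the diagonal of $M\times M$. The projection to the space of structures is Fredholm of index zero, and has index $-1$ on the space of double points. We apply the Sard--Smale theorem, passing from $C^k$ to $C^\infty$ as in \cite[Section 3.2]{McSa}. For a residual set of $\psi$, all simple closed associatives are rigid and embedded.
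\end{prf}

\subsection{Gluing for coclosed structures}
Here $D$ is self-adjoint, so the perturbation $\sigma_J$ is not available. We give up uniformity in $Y$, and use the parameter $\mu$ of Lemma \ref{pert}(d).

\begin{prf}[ of Theorem \ref{coclosed}]
\textit{Step 1: a family of structures.} Repeat Steps 1 and 2 of Proposition \ref{system} with 4-forms, omitting the terms $\sigma_J$. This gives a closed 4-form $\Theta_1$ on $M$, exactly perturbed from $\Theta(\phi)$, for which $Z$ is embedded and associative. It also gives closed 4-forms $\Theta_P$ on the tubes, for which the $\hat P$ are associative.

Let $\Theta_1^\mu$ be the sum of $\Theta_1$ and of $\mu$ times an exact form equal to $\sigma$ near $Z$. Let $\Theta_P^\mu=\Theta_P+\mu\sigma$. On thin tubes, these agree outside the preimage of a compact set, and the operators are $D+\mu$. Choose a small $\mu_0$ such that $D+\mu_0$ is invertible on the finitely many $Z_\Lambda$ which model the ends of the $\hat P$. Then choose $\beta>0$ as before.

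Consider the equations $F(v,\Theta_P^\mu+d\zeta)=0$, where $\zeta$ is now a 3-form. The pair $(0,0)$ is a solution for every $\mu$. By Lemma \ref{eval} and the implicit function theorem, the small solutions with $\mu$ near $\mu_0$ are parametrized by $(s,\mu)$, where $s$ belongs to the manifold $\bs$ of solutions at $\mu_0$. The solution $(v_\mu,\zeta_\mu)$ and its derivative in $\mu$ tend to zero with $s$.

Choose $s$ small and generic, as in Step 3 of Proposition \ref{system}. The relevant compact sets remain isolated for $\mu$ in a short interval $\mathcal J$ about $\mu_0$. A 4-form restricts to zero on a 3-manifold, so Lemma \ref{transplant} applies directly. It gives closed 4-forms $\Theta_2^\mu$ on $M$, for $\mu\in\mathcal J$, within $C\eps$ of $\Theta(\phi)$. They equal $\Theta_1^\mu$ near $Z$, and $\Theta_P^\mu+d\zeta_\mu$ near $\Gamma_{v_\mu}$.

\textit{Step 2: avoiding resonances.} Fix $Y$. For large $n$, the coverings of the tubes of the $\hat P$ fit together into a tube of $Y_n$. The forms $\Theta_P^\mu+d\zeta_\mu$ define on it a closed 4-form $\Theta_n^\mu$. Interpolating as in Section \ref{glue}, we get a section $v_n^\mu$ with
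$$\|F(v_n^\mu,\Theta^\mu_n)\|_{H^4}\leq C_Ye^{-\beta n}.$$
On a neighbourhood of its graph whose width does not depend on $n$, the form $\Theta_n^\mu$ is the pull-back of $\Theta_2^\mu$.

Let $L_n^\mu$ be the derivative of $F(\cdot,\Theta_n^\mu)$ at $v_n^\mu$. It is elliptic, and self-adjoint on the fixed Hilbert space $L^2(Y_n,\nu)$. Moreover $\partial_\mu L_n^\mu-\mathrm{Id}$ is a first order operator whose coefficients tend to zero with $s$, uniformly in $Y$ and $n$. The elliptic estimate for $L_n^\mu$ is uniform too. So if $s$ was chosen small enough, every eigenvalue in $[-2,2]$ increases with $\mu$ at a speed between $1/2$ and $2$.

By bounded geometry, the number of these eigenvalues is at most a constant times the volume of $Y_n$, hence at most $C_Yn$. We may assume $|\mathcal J|<1/2$. Then the set of $\mu\in\mathcal J$ for which $L_n^\mu$ has an eigenvalue in $[-n^{-2},n^{-2}]$ has measure at most $C_Y/n$. Therefore almost every $\mu$ lies outside this set for infinitely many $n$. There are countably many $Y$, so we can fix one $\mu$ which has this property for all of them.

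\textit{Step 3: solving.} For such an $n$, the inverse of $L_n^\mu:H^5\to H^4$ has norm at most $Cn^2$. The second derivative of $F$ is bounded independently of $n$. When $n$ is large, the contraction principle gives a zero of $F(\cdot,\Theta_n^\mu)$ within $C_Yn^2e^{-\beta n}$ of $v_n^\mu$, at which the derivative is still invertible. Its graph is a rigid associative immersion of $Y\#\,dY_0$ for the structure $\psi$ defined by $\Theta(\psi)=\Theta_2^\mu$.
\end{prf}

\section{Examples}
\subsection{Manifolds with holonomy $G_2$}
The zero section $S^3$ of the Bryant--Salamon manifold $S^3\times\R^4$ is a rigid associative \cite{BrSa,McL}. Bera \cite{Be} found rigid associative 3-spheres in many compact twisted connected sums.

\begin{cor}
Let $\phi$ be one of these structures with holonomy $G_2$. It has a $C^0$-neighbourhood in $\bc(M)$ in which the universal structures contain a $C^0$-open and dense set. It is also a $C^0$-limit of universal tamed structures.
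\end{cor}
\begin{prf}
By Theorem \ref{persist}, every closed structure $C^0$-close to $\phi$ has an associative sphere. Apply Corollary \ref{dicho} and Theorem \ref{coclosed}.
\end{prf}
Starting instead from the associatives $S^1\times S^2$ of \cite{CHNP}, we realize every closed 3-manifold up to connected sums with $S^1\times S^2$.

\subsection{The number of associatives}
\begin{prp}
In Theorem \ref{main}, let $Y_0=S^3$ and let $\psi\in\bu$ be generic. There is $c>0$ such that for large $V$, the embedded rigid $\psi$-associatives of volume at most $V$ have at least $V^{cV}$ diffeomorphism types.
\end{prp}
\begin{prf}
We count coverings as in \cite{BGLM}. Fix a closed non-arithmetic hyperbolic 3-manifold $Y$ whose fundamental group surjects onto the free group of rank two. This group has at least $j!$ subgroups of index $j$. By Mostow rigidity and Margulis' commensurator theorem, at most $Cj$ of them define the same manifold.

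A covering of degree $j$ inherits a decomposition from that of $Y$. The marker lies in a ball of $Y$, so it lifts to $j$ copies, and we replace all but one of them by $W_4(1,0)$. The length of the necks depends only on $\psi$. So the resulting associative is homologous to $jd\,Y_0$, with $d$ fixed, and its volume is $jd\int_{Y_0}\psi$.
\end{prf}
In particular, the generating series which counts these associatives by volume has radius of convergence zero.

\begin{remark}\label{psc}
For a minimal submanifold of a Ricci-flat manifold, the Gauss equation shows that the trace of $\br_\nu$ is the scalar curvature of the submanifold. So for a torsion-free structure, $\br_\nu>0$ forces positive scalar curvature, and is impossible on the tori $Z_i$. The proof of Theorem \ref{main} thus uses torsion in an essential way.
\end{remark}

\section{Appendix}
\subsection{Proof of Lemma \ref{eval}}
As $D$ is Fredholm, the image is closed. An element of its annihilator consists of a distribution $w$ and of two vectors $a\in\nu_x$ and $b\in\nu_y$, such that
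$$D^*w=-a\,\delta_x-b\,\delta_y\qquad\text{and}\qquad w_{|U}=0.$$
The manifold $Y\setminus\{x,y\}$ is connected, so unique continuation shows that $w$ is supported in $\{x,y\}$. If $w$ were non-zero at one of these points, then $D^*w$ would involve a derivative of the Dirac mass there, because the symbol of $D^*$ is invertible. Hence $w=0$, and then $a=b=0$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lift}}
We work in the tube of $Y_0$. In our list, each critical circle maps diffeomorphically onto a curve $\gamma\subset Y_0$, with some branching index $a$. Parametrize $\gamma$ by arc length $t$, and equip its normal bundle with the complex structure $\dot\gamma\times$. Unitary frames of its normal bundle in $Y_0$ and of $\nu_{|\gamma}$ give coordinates $(t,\xi,w,w')\in S^1\times\C^3$, in which $Y_0=\{w=w'=0\}$.

A branched covering is determined by its restriction over the complement of the branch curves. So we may choose the first frame, and coordinates $(t,z)$ near the critical circle, such that the given map is $(t,z)\mapsto(t,z^a,0,0)$. Let $\kappa$ be a cut-off function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Replace the map by
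$$(t,z)\mapsto\big(t,\ z^a,\ \rho\,\kappa(|z|/r)z,\ 0\big).$$
This is an immersion for $\rho>0$. For $|z|\leq r$, its tangent plane is the sum of $\R\partial_t$ and of a complex line. At the points of $\gamma$ all such planes are associative, so the error is $O(r^a+\rho r)$. For $r\leq|z|\leq2r$, the map converges in $C^1$ to a local diffeomorphism onto $Y_0$ as $\rho\to0$. It suffices to choose $r$ small, and then $\rho$ small. \hfill$\blacksquare$

\end{document}
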